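\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bfc}{\mathbf c}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the shifted Pitt inequality]{A short proof of the shifted Pitt inequality on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the shifted Pitt inequality of Rana and Ruzhansky on a Riemannian symmetric space of noncompact type. Positivity of the Poisson kernel converts the Hausdorff--Young inequality into a uniform bound for the Fourier transform of a function supported in a ball. A geometric series then yields the weighted inequality, for all shifts at once. No Stein--Weiss inequality, potential kernel estimate or analytic interpolation is needed. The same positivity gives the necessary conditions, now in arbitrary rank. We also show that one endpoint with $p=1$ must be removed from the original statement.
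\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weighted norm inequalities for the Fourier transform go back to the work of Hardy, Littlewood and Paley, and to Pitt's theorem on Fourier series \cite{Pit37}. On $\R^N$, for $1<p\le q\le p'$, Pitt's inequality
\begin{equation*}
\big\||\xi|^{-\sigma}\mathcal Ff\big\|_{L^q(\R^N)}\le C\big\||x|^{\kappa}f\big\|_{L^p(\R^N)}
\end{equation*}
holds exactly when $0\le\kappa<N/p'$ and $\sigma-\kappa=N(1/p+1/q-1)$. Stein \cite{Ste56} approached such inequalities by interpolation with change of measure, and Benedetto and Heinig \cite{BH03} by rearrangements. Their role as uncertainty principles is explained in \cite{Bec95,FS97}.

On symmetric spaces of noncompact type, Kumar, Ruzhansky and Zhang \cite{KRZ23} deduced the case $q=2$ from their Stein--Weiss inequality. Kumar, Pusti, Rana and Singh \cite{KPRS24} treated general weights in rank one, and Gorbachev, Liflyand and Tikhonov \cite{GLT18} studied Jacobi transforms. Power weights in the whole range $p\le q\le p'$, in any rank, were handled by Rana and Ruzhansky \cite{RR25}. The purpose of this article is to give a simpler proof of their theorem. The notation is explained in Section \ref{sec_prelim}.

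\subsection{Shifted Pitt's inequality on noncompact type symmetric spaces}
Let $\X=G/K$ be a Riemannian symmetric space of noncompact type, of dimension $n$ and pseudo-dimension $\nu$. For $\zeta\ge0$, the shifted Pitt inequality is the estimate
\begin{multline}\label{pitt}
\left(\int_{\fa}\left(\int_B|\widetilde f(\lambda,b)|^2\,db\right)^{\frac q2}(|\lambda|^2+\zeta^2)^{-\frac{\sigma q}{2}}|\bfc(\lambda)|^{-2}\,d\lambda\right)^{\frac1q}\\
\le C\left(\int_\X|f(x)|^p|x|^{\kappa p}\,dx\right)^{\frac1p},\qquad f\in C_c^\infty(\X),
\end{multline}
with the usual modification if $q=\infty$. Throughout, we put
\[
d=\frac1p+\frac1q-1=\frac1q-\frac1{p'}.
\]
The relevant conditions on the exponents are
\begin{gather}
\kappa<\frac n{p'}\quad(\kappa=0\text{ if }p=1),\qquad \sigma-\kappa\ge nd,\label{cond_n}\\
\sigma<\frac\nu q,\qquad \sigma-\kappa\le\nu d.\label{cond_nu}
\end{gather}

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{RR25}}]\label{thm_main}
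Let $\X$ have arbitrary rank and let $\zeta\ge0$.
\begin{enumerate}
\item[(A)] Let $1\le p\le q\le p'$ and $\sigma,\kappa\ge0$. Assume \eqref{cond_n}, and if $\zeta=0$ assume also \eqref{cond_nu}. Then \eqref{pitt} holds, except when $p=1$, $q<\infty$ and $\sigma=n/q$, in which case it fails.
\item[(B)] Conversely, suppose that \eqref{pitt} holds with $1<p<\infty$, $1\le q<\infty$ and $\sigma,\kappa\in\R$. Then $p\le2$ and \eqref{cond_n} holds. If $\zeta=0$, then $\sigma<\nu/q$. If $\zeta=0$ and $p=2$, then \eqref{cond_nu} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The endpoint $p=1$, $q<\infty$, $\sigma=n/q$ is included in the statement in \cite{RR25}. We show in Section \ref{sec_nec} that \eqref{pitt} is false there. The corresponding endpoint of the Stein--Weiss inequality is excluded in \cite[Theorem 1.2]{KRZ23}. Every other assertion of \cite[Theorem 1.2]{RR25} is contained in Theorem \ref{thm_main}.
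\item In \cite{RR25}, part (A) for $\zeta=0$ is stated for $n\le\nu$, and part (B) for rank one. Our argument needs neither restriction.
\end{enumerate}
\end{remark}

Together with the Kunze--Stein phenomenon, the theorem determines all admissible exponents with $\kappa\ge0$.

\begin{corollary}\label{cor_char}
Let $\X$ have arbitrary rank, and let $1<p\le q\le p'$, $\kappa\ge0$ and $\sigma\in\R$. Then \eqref{pitt} holds if and only if \eqref{cond_n} holds and one of the following is true:
\begin{enumerate}
\item $\zeta>0$;
\item $\zeta=0$, $p<2$ and $\sigma<\nu/q$;
\item $\zeta=0$, $p=2$ and $\sigma=\kappa<\nu/2$.
\end{enumerate}
\end{corollary}

For $q=2$ this is due to \cite{KRZ23}, and for $\zeta>0$ in rank one it is due to \cite{RR25}.

\subsection{The method and its relation to earlier work}
The proof in \cite{RR25} imports the case $p=q=2$ from the Stein--Weiss inequality of \cite{KRZ23}. That inequality rests on the potential kernel estimates of Anker and Ji \cite{AJ99} and on the Kunze--Stein phenomenon. The $L^2$ case is then combined with a Hardy--Littlewood--Paley inequality through three analytic interpolations in weighted mixed norm spaces, first for $\zeta\ne0$ and again for $\zeta=0$. The converse is obtained from Jacobi analysis.

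We replace this by one observation. If $f$ is supported in the ball of radius $1/r$ about the origin, then
\begin{equation}\label{key}
|\widetilde f(\lambda,b)|\le\widetilde{|f|}(0,b)\le2\Re\widetilde{|f|}(\eta,b)\qquad(\lambda\in\fa,\ |\eta|\le r,\ b\in B).
\end{equation}
Averaging in $\eta$ bounds the transform of $f$ at every frequency in terms of the Plancherel measure of $\{|\eta|\le r\}$. The volume of balls in $\X$ is never used in the proof of (A), so its exponential growth causes no difficulty.

The ingredients have classical antecedents. The first inequality in \eqref{key} is Herz's principle of majorization \cite{Her70}. The second is the familiar fact that a cosine is close to $1$ on a short interval; its radial version is used for necessary conditions in \cite{GLT18,KPRS24,RR25}, and Section \ref{sec_nec} follows their testing argument. Lemma \ref{lem_HY} is the Hausdorff--Young--Paley inequality (see \cite{Hor60}), whose cases $q=p'$ and $q=p$ on $\X$ are in \cite{RR24}; we include its short proof. Decomposition into dyadic annuli is standard in Fourier inequalities \cite{Her68}, and splitting a function at the reciprocal of the frequency is the usual route to local uncertainty inequalities \cite{PS88,FS97,Mar10}. Our contribution is the use of \eqref{key} as an \emph{upper} bound for nonradial functions (Lemma \ref{lem_local}), which makes these elementary tools sufficient.

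The article is organized as follows. Section \ref{sec_prelim} lists the standard facts that we use. Section \ref{sec_suff} proves the inequality. Section \ref{sec_nec} proves the necessary conditions and Corollary \ref{cor_char}.

\vspace{3mm}
\textbf{Notation.} The relation $X\lesssim Y$ means $X\le CY$, where $C$ may depend only on $\X,p,q,\sigma,\kappa,\zeta$. If both $X\lesssim Y$ and $Y\lesssim X$, we write $X\asymp Y$. We abbreviate $\|f\|_{L^p(\X)}$ to $\|f\|_p$, and $p'$ is the exponent conjugate to $p$.

\section{Preliminaries}\label{sec_prelim}
Our general references are \cite{Hel00,Hel08} for symmetric spaces and \cite{SW71} for Lorentz spaces.

\subsection{Riemannian symmetric spaces}
Let $G$ be a connected noncompact semisimple Lie group with finite center and Iwasawa decomposition $G=KAN$. Write $g\in K\exp(H(g))N$, where $H(g)$ lies in the Lie algebra $\fa$ of $A$. The Killing form identifies $\fa$ with its dual and defines the metric on $\X=G/K$. The distance from $x$ to the origin $eK$ is $|x|$.

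Let $\Sigma^+$ be the set of positive roots, $\Sigma_0^+$ the subset of indivisible ones, and $m_\alpha$ the multiplicities. Let $\fa^+$ be the positive chamber, $W$ the Weyl group and $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. With $l=\dim\fa$,
\[
n=l+\sum_{\alpha\in\Sigma^+}m_\alpha,\qquad\nu=l+2|\Sigma_0^+|.
\]
Let $B=K/M$, where $M$ is the centralizer of $A$ in $K$, and let $db$ be its invariant probability measure. For $x=gK$ and $b=kM$ put $H(x,b)=H(g^{-1}k)$. Then
\begin{equation}\label{H_facts}
|H(x,b)|\le|x|,\qquad\int_Be^{-2\rho(H(x,b))}\,db=1;
\end{equation}
see \cite[Ch.\ IV, \S10 and Ch.\ I, Lemma 5.19]{Hel00}.

\subsection{Fourier transform on Riemannian symmetric spaces}
For a bounded, compactly supported function $f$ on $\X$ and $\lambda\in\fa$, define
\[
\widetilde f(\lambda,b)=\int_\X f(x)\,e^{(i\lambda-\rho)(H(x,b))}\,dx,\qquad Tf(\lambda)=\|\widetilde f(\lambda,\cdot)\|_{L^2(B)}.
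\]
Let $d\mu=|W|^{-1}|\bfc(\lambda)|^{-2}d\lambda$ be the Plancherel measure. We have
\begin{equation}\label{endpoints}
\|Tf\|_{L^\infty(\mu)}\le\|f\|_1,\qquad\|Tf\|_{L^2(\mu)}=\|f\|_2.
\end{equation}
The first relation follows from Minkowski's inequality and \eqref{H_facts}. The second is the Plancherel theorem \cite[Ch.\ III, Theorem 1.5]{Hel08}. By density, $T$ extends to a sublinear operator on $L^1(\X)+L^2(\X)$. With
\[
s(\lambda)=(|\lambda|^2+\zeta^2)^{1/2},
\]
inequality \eqref{pitt} becomes $\|s^{-\sigma}Tf\|_{L^q(\mu)}\lesssim\||x|^\kappa f\|_p$.

The Gindikin--Karpelevich formula and Stirling's formula give (see \cite[Ch.\ IV, \S\S6--7]{Hel00})
\[
|\bfc(\lambda)|^{-2}\asymp\prod_{\alpha\in\Sigma_0^+}\langle\alpha,\lambda\rangle^2\,(1+|\langle\alpha,\lambda\rangle|)^{m_\alpha+m_{2\alpha}-2}.
\]
Each factor increases with $|\langle\alpha,\lambda\rangle|$. Hence the product is $\lesssim|\lambda|^{\nu-l}(1+|\lambda|)^{n-\nu}$, and the reverse bound holds on any closed cone that meets the walls only at $0$. In polar coordinates, for $F\ge0$,
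\begin{equation}\label{polar}
\int_\fa F(|\lambda|)\,d\mu(\lambda)\asymp\int_0^\infty F(r)\,r^{\nu-1}(1+r)^{n-\nu}\,dr.
\end{equation}
In particular, the continuous, strictly increasing function $V(r)=\mu\{|\lambda|\le r\}$ satisfies
\begin{equation}\label{V}
V(r)\asymp r^\nu\quad(0<r\le1),\qquad V(r)\asymp r^n\quad(r\ge1).
\end{equation}

The next two facts are needed only for the necessary conditions. In the Cartan decomposition $x=k\exp(H)K$, $H\in\fa^+$, we have $|x|=|H|$, and $dx$ is a constant multiple of $\prod_{\alpha\in\Sigma^+}(\sinh\alpha(H))^{m_\alpha}\,dH\,dk$. The ground spherical function $\varphi_0(x)=\int_Be^{-\rho(H(x,b))}\,db$ is positive, continuous and $K$-invariant, and by \cite{Ank87}
\begin{equation}\label{phi0}
\varphi_0(\exp H)\asymp e^{-\rho(H)}\prod_{\alpha\in\Sigma_0^+}(1+\alpha(H)),\qquad H\in\fa^+.
\end{equation}

\subsection{Interpolation}
Let $h^*$ denote the nonincreasing rearrangement of $h$. We use the following case of the Marcinkiewicz theorem \cite[Ch.\ V, Theorem 3.15]{SW71}. A sublinear operator $T$ of types $(1,\infty)$ and $(2,2)$ maps $L^{p,q}$ to $L^{p',q}$ for $1<p<2$ and $1\le q<\infty$. Since $L^p\subset L^{p,q}$ for $q\ge p$, this gives
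\begin{equation}\label{marc}
\int_0^\infty t^{\frac q{p'}-1}\,(Tf)^*(t)^q\,dt\lesssim\|f\|_p^q,\qquad1<p<2,\quad p\le q<\infty.
\end{equation}

\section{Shifted Pitt's inequality on noncompact type symmetric spaces}\label{sec_suff}
We need two lemmas. In both, $f$ is bounded and compactly supported.

\begin{lemma}[Hausdorff--Young--Paley inequality]\label{lem_HY}
If $1<p\le q\le p'$, then
\[
\big\|V(|\lambda|)^{-d}\,Tf\big\|_{L^q(\mu)}\lesssim\|f\|_p.
\]
In particular, $\|Tf\|_{L^{p'}(\mu)}\lesssim\|f\|_p$ for $1<p\le2$.
\end{lemma}

\begin{proof}
If $p=2$, then $q=2$ and $d=0$, and this is \eqref{endpoints}. Let $p<2$. Since $\mu\{V(|\lambda|)\le t\}=t$, the nonincreasing rearrangement of $V(|\lambda|)^{-dq}$ is $t^{-dq}=t^{q/p'-1}$. The claim follows from the Hardy--Littlewood inequality $\int uv\,d\mu\le\int_0^\infty u^*v^*\,dt$ and \eqref{marc}.
\end{proof}

\begin{lemma}[Local estimate]\label{lem_local}
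If $1<p\le2$ and $f$ is supported in $\{|x|\le1/r\}$, then
\[
\sup_{\lambda\in\fa}Tf(\lambda)\lesssim V(r)^{-1/p'}\|f\|_p.
\]
\end{lemma}

\begin{proof}
For $|x|\le1/r$ and $|\eta|\le r$, \eqref{H_facts} gives $\cos\eta(H(x,b))\ge\cos1>1/2$. Hence, for all $\lambda\in\fa$ and $b\in B$,
\[
|\widetilde f(\lambda,b)|\le\int_\X|f(x)|\,e^{-\rho(H(x,b))}\,dx\le2\Re\widetilde{|f|}(\eta,b),
\]
which is \eqref{key}. Taking norms in $L^2(B)$, we get $Tf(\lambda)\le2\,T|f|(\eta)$. Now take the norm in $L^{p'}(\{|\eta|\le r\},\mu)$ and apply Lemma \ref{lem_HY} to $|f|$:
\[
V(r)^{1/p'}\,Tf(\lambda)\le2\,\big\|T|f|\big\|_{L^{p'}(\mu)}\lesssim\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main} (A)}]
If $p=1$, then $\kappa=0$, and by \eqref{endpoints} it suffices that $s^{-\sigma}\in L^q(\mu)$. For $q<\infty$, \eqref{polar} shows that this holds when $\sigma>n/q$ and, if $\zeta=0$, $\sigma<\nu/q$. For $q=\infty$, condition \eqref{cond_nu} cannot hold, so $\zeta>0$ and $s^{-\sigma}$ is bounded. The failure at $\sigma=n/q$ is shown in Section \ref{sec_nec}.

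Let $p>1$. The hypotheses enter only through the following consequence of \eqref{V}. There is $D>\kappa p'$ such that
\begin{equation}\label{hyp}
V(r)^d\lesssim r^{\sigma-\kappa},\qquad\frac{V(r)}{V(t)}\lesssim\Big(\frac rt\Big)^D\qquad(0<r\le t,\ r\ge\zeta).
\end{equation}
Indeed, if $\zeta>0$, then $V(r)\asymp r^n$ for $r\ge\zeta$, and we take $D=n$. If $\zeta=0$, the first bound follows from $nd\le\sigma-\kappa\le\nu d$, and the second holds with $D=\min\{n,\nu\}$. Here $D>\kappa p'$ by \eqref{cond_n} if $n\le\nu$. If $n>\nu$, then necessarily $d=0$, so $\kappa=\sigma<\nu/q=\nu/p'$.

\textbf{Case I: $\kappa=0$.} By \eqref{hyp}, $s(\lambda)^{-\sigma}\lesssim V(s(\lambda))^{-d}\le V(|\lambda|)^{-d}$, and Lemma \ref{lem_HY} applies.

\textbf{Case II: $\kappa>0$.} For $j,k\in\Z$, put
\[
f_j=f\,\mathbf 1_{\{2^{-j-1}<|x|\le2^{-j}\}},\qquad E_k=\{\lambda:2^{k-1}<s(\lambda)\le2^k\},
\]
and write $a_j=\||x|^\kappa f_j\|_p$ and $V_k=V(2^k)$. Then $\|f_j\|_p\lesssim2^{j\kappa}a_j$ and $\mu(E_k)\le V_k$. H\"older's inequality and the two lemmas give
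\begin{align*}
\|Tf_j\|_{L^q(E_k,\mu)}&\le V_k^{d}\,\|Tf_j\|_{L^{p'}(\mu)}\lesssim V_k^d\,\|f_j\|_p,\\
\|Tf_j\|_{L^q(E_k,\mu)}&\le V_k^{1/q}\,\|Tf_j\|_{L^\infty(\mu)}\lesssim V_k^d\,(V_k/V_j)^{1/p'}\|f_j\|_p.
\end{align*}
Use the first bound for $j\le k$ and the second for $j>k$. If $E_k$ is nonempty, then $2^k\ge\zeta$, so \eqref{hyp} yields
\[
\|s^{-\sigma}Tf_j\|_{L^q(E_k,\mu)}\lesssim2^{(j-k)\kappa}\min\big\{1,2^{-(j-k)D/p'}\big\}\,a_j\le2^{-\varepsilon|j-k|}a_j,
\]
where $\varepsilon=\min\{\kappa,D/p'-\kappa\}>0$. Since $f=\sum_jf_j$ in $L^1(\X)$, we have $Tf\le\sum_jTf_j$. The sets $E_k$ cover $\fa\setminus\{0\}$. By Young's inequality on $\Z$ and $p\le q$,
\[
\|s^{-\sigma}Tf\|_{L^q(\mu)}\lesssim\Big(\sum_k\Big(\sum_j2^{-\varepsilon|j-k|}a_j\Big)^q\Big)^{\frac1q}\lesssim\|a\|_{\ell^q}\le\|a\|_{\ell^p}=\||x|^\kappa f\|_p.\qedhere
\]
\end{proof}

\section{Necessary conditions for shifted Pitt's inequality}\label{sec_nec}
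All the necessary conditions come from one inequality. For $r>0$, define
\[
I(r)=\|s^{-\sigma}\|_{L^q(\{|\lambda|\le r\},\mu)},\qquad J(r)=\big\||x|^{-\kappa}\varphi_0\big\|_{L^{p'}(\{|x|<1/r\})}.
\]

\begin{lemma}\label{lem_test}
Suppose that \eqref{pitt} holds with $1\le p,q<\infty$ and $\sigma,\kappa\in\R$. Then $I(r)J(r)\lesssim1$ for all $r>0$. In particular, $I(r)$ and $J(r)$ are finite.
\end{lemma}

\begin{proof}
Let $f\ge0$ be smooth and compactly supported in $\{0<|x|<1/r\}$. For $|\lambda|\le r$, the second inequality in \eqref{key} gives
\[
Tf(\lambda)\ge\int_B\Re\widetilde f(\lambda,b)\,db\ge\frac12\int_B\widetilde f(0,b)\,db=\frac12\int_\X f\varphi_0\,dx.
\]
Thus $I(r)\int_\X f\varphi_0\,dx\lesssim\||x|^\kappa f\|_p$. Take the supremum over such $f$ with $\||x|^\kappa f\|_p=1$. The last assertion follows because both factors are positive.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main} (B) and of the failure at the endpoint}]
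If $p=1$ and $\kappa=0$, then $J(r)\ge\varphi_0(eK)=1$, so \eqref{pitt} forces $I$ to be bounded. But for $q<\infty$ and $\sigma=n/q$, \eqref{polar} shows that $I(r)\to\infty$ as $r\to\infty$. This settles the endpoint in (A). From now on let $p>1$.

\textbf{Case I: $r=1$.} Finiteness of $J(1)$ gives $\kappa<n/p'$. If $\zeta=0$, finiteness of $I(1)$ gives $\sigma<\nu/q$, by \eqref{polar}.

\textbf{Case II: $r\to\infty$.} Integrating only over $r/2\le|\lambda|\le r$ and $1/(2r)\le|x|<1/r$, we get $I(r)\gtrsim r^{n/q-\sigma}$ and $J(r)\gtrsim r^{\kappa-n/p'}$. Hence $\sigma-\kappa\ge nd$.

\textbf{Case III: $r=1/R$, $R\to\infty$.} By \eqref{polar}, $I(r)\gtrsim R^{-\nu/q}$ if $\zeta>0$, and $I(r)\gtrsim R^{\sigma-\nu/q}$ if $\zeta=0$. Fix a closed ball $\Omega\subset\fa^+\cap\{|H|<1\}$. On $R\Omega$ we have $|H|\asymp R$ and $\alpha(H)\asymp R$ for every $\alpha\in\Sigma^+$. So the Cartan density is $\gtrsim e^{2\rho(H)}$ there, and $\rho(H)\ge cR$ for some $c>0$. For $p\ge2$, \eqref{phi0} gives
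\[
J(r)^{p'}\gtrsim R^{(|\Sigma_0^+|-\kappa)p'}\int_{R\Omega}e^{(2-p')\rho(H)}\,dH\gtrsim R^{\,l+(|\Sigma_0^+|-\kappa)p'}\,e^{c(2-p')R}.
\]
If $p>2$, this grows exponentially, which contradicts Lemma \ref{lem_test}. If $p=2$, it reads $J(r)\gtrsim R^{\nu/2-\kappa}$. For $\zeta=0$ we conclude that $\sigma-\kappa\le\nu/q-\nu/2=\nu d$.
\end{proof}

The proof of Theorem \ref{thm_main} is now complete. The corollary needs one more known result, the Kunze--Stein inequality \cite{Cow78}: $\|f*g\|_{L^2(G)}\lesssim\|f\|_{L^p(G)}\|g\|_{L^2(G)}$ for $1\le p<2$.

\begin{proof}[\textbf{Proof of Corollary \ref{cor_char}}]
Everything follows from Theorem \ref{thm_main} except sufficiency in case (2). On $\{|\lambda|\ge1\}$ the weight $|\lambda|^{-\sigma}$ is comparable to the weight with $\zeta=1$, so the theorem applies there. On $\{|\lambda|\le1\}$ it belongs to $L^q(\mu)$. It therefore suffices to show that $\|Tf\|_{L^\infty(\mu)}\lesssim\||x|^\kappa f\|_p$.

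We first recall how the Kunze--Stein inequality implies the restriction estimate $\|Tf\|_{L^\infty(\mu)}\lesssim\|f\|_p$ for bounded, compactly supported $f$. If $g\in C_c^\infty(G)$ is $K$-biinvariant with spherical transform $\widehat g$, then $T(f*g)=|\widehat g|\,Tf$ by \cite[Ch.\ III, Lemma 1.4]{Hel08}. By the Plancherel theorem,
\[
\int_\fa(Tf)^2|\widehat g|^2\,d\mu\lesssim\|f\|_p^2\int_\fa|\widehat g|^2\,d\mu.
\]
Such $\widehat g$ are dense among the $W$-invariant functions in $L^2(\mu)$ \cite[Ch.\ IV, Theorem 7.5]{Hel00}, and $Tf$ is bounded. So we may replace $\widehat g$ by the indicator of any $W$-invariant set of finite measure. Hence $\sum_{w\in W}Tf(w\lambda)^2\lesssim\|f\|_p^2$ almost everywhere, which gives the estimate.

Finally, by \eqref{endpoints}, H\"older's inequality and $0\le\kappa<n/p'$,
\[
\|Tf\|_{L^\infty(\mu)}\lesssim\|f\mathbf 1_{\{|x|\le1\}}\|_1+\|f\mathbf 1_{\{|x|>1\}}\|_p\lesssim\||x|^\kappa f\|_p.\qedhere
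\]
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item Section \ref{sec_suff} uses very little about $\X$. It needs the bounds \eqref{endpoints}, the growth \eqref{V} of the Plancherel measure, and the fact that the Fourier kernel is a positive function independent of $\lambda$ times a phase $e^{i\lambda(H)}$ with $|H|\le|x|$.
\item For $p=q=2$, the argument uses no interpolation at all, since Lemma \ref{lem_HY} is then the Plancherel theorem. Thus the $L^2$ inequality that \cite{RR25} takes from \cite{KRZ23} follows from \eqref{key} and a geometric series.
\item We have not addressed sufficiency for $q>p'$, which lies outside the theorem of Rana and Ruzhansky and is left open in \cite{RR25}.
\end{enumerate}

\begin{thebibliography}{KPRS24}

\bibitem[Ank87]{Ank87} J.-Ph. Anker, \emph{La forme exacte de l'estimation fondamentale de Harish-Chandra}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 371--374.

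\bibitem[AJ99]{AJ99} J.-Ph. Anker and L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. \textbf{9} (1999), 1035--1091.

\bibitem[Bec95]{Bec95} W. Beckner, \emph{Pitt's inequality and the uncertainty principle}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1897--1905.

\bibitem[BH03]{BH03} J. J. Benedetto and H. P. Heinig, \emph{Weighted Fourier inequalities: new proofs and generalizations}, J. Fourier Anal. Appl. \textbf{9} (2003), 1--37.

\bibitem[Cow78]{Cow78} M. Cowling, \emph{The Kunze--Stein phenomenon}, Ann. of Math. (2) \textbf{107} (1978), 209--234.

\bibitem[FS97]{FS97} G. B. Folland and A. Sitaram, \emph{The uncertainty principle: a mathematical survey}, J. Fourier Anal. Appl. \textbf{3} (1997), 207--238.

\bibitem[GLT18]{GLT18} D. Gorbachev, E. Liflyand and S. Tikhonov, \emph{Weighted norm inequalities for integral transforms}, Indiana Univ. Math. J. \textbf{67} (2018), 1949--2003.

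\bibitem[Hel00]{Hel00} S. Helgason, \emph{Groups and Geometric Analysis}, Amer. Math. Soc., Providence, RI, 2000.

\bibitem[Hel08]{Hel08} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Amer. Math. Soc., Providence, RI, 2008.

\bibitem[Her68]{Her68} C. Herz, \emph{Lipschitz spaces and Bernstein's theorem on absolutely convergent Fourier transforms}, J. Math. Mech. \textbf{18} (1968), 283--323.

\bibitem[Her70]{Her70} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

\bibitem[H\"or60]{Hor60} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem[KPRS24]{KPRS24} P. Kumar, S. Pusti, T. Rana and M. Singh, \emph{Weighted Fourier inequalities and application of restriction theorems on rank one Riemannian symmetric spaces of noncompact type}, arXiv:2406.06268.

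\bibitem[KRZ23]{KRZ23} V. Kumar, M. Ruzhansky and H.-W. Zhang, \emph{Stein--Weiss inequality on non-compact symmetric spaces}, arXiv:2310.19412.

\bibitem[Mar10]{Mar10} A. Martini, \emph{Generalized uncertainty inequalities}, Math. Z. \textbf{265} (2010), 831--848.

\bibitem[Pit37]{Pit37} H. R. Pitt, \emph{Theorems on Fourier series and power series}, Duke Math. J. \textbf{3} (1937), 747--755.

\bibitem[PS88]{PS88} J. F. Price and A. Sitaram, \emph{Local uncertainty inequalities for locally compact groups}, Trans. Amer. Math. Soc. \textbf{308} (1988), 105--114.

\bibitem[RR24]{RR24} T. Rana and M. Ruzhansky, \emph{$L^p$-$L^q$ Fourier multipliers and Hausdorff--Young--Paley inequalities on Riemannian symmetric spaces of noncompact type}, arXiv:2409.17969.

\bibitem[RR25]{RR25} T. Rana and M. Ruzhansky, \emph{Shifted Pitt and uncertainty inequalities on Riemannian symmetric spaces of noncompact type}, arXiv:2506.22792.

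\bibitem[Ste56]{Ste56} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

\bibitem[SW71]{SW71} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton Univ. Press, Princeton, NJ, 1971.

\end{thebibliography}
\end{document}
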